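\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Linked fixed points by a quarter turn]{Finding a fixed point
linked with a periodic orbit by a quarter turn}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{55M20, 37E30}
\keywords{Plane homeomorphisms, fixed points, linking number}

\begin{abstract}
Bonatti and Kolev showed that if $f$ is an orientation-preserving
plane homeomorphism and $f-\Id$ is $1$-Lipschitz, then each periodic
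orbit of period at least $2$ has nonzero linking number with some
fixed point. We give a short proof without any index computation, by
turning the vector field $f-\Id$ through a right angle.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Brouwer, an orientation-preserving homeomorphism of
the plane cannot have a periodic orbit without having a fixed point.
Gambaudo \cite{Gam} and Kolev \cite{Kol} showed that the fixed point
can be chosen linked to the orbit, in a sense defined by separating
curves. Franks asked whether it can be chosen to have nonzero linking
number with the orbit. After the periods $2$ and $3$ had been settled
(see \cite{Bro} and the references in \cite{BK}), Bonatti and Kolev
treated all periods under a Lipschitz condition:

\begin{thm}[\cite{BK}]\label{main}
Let $f$ be an orientation-preserving homeomorphism of $\mathbb R^2$
such that $f-\Id$ is $k$-Lipschitz for some $k\in[0,1]$. Every
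periodic orbit $\Orb$ of period $n\geq2$ has nonzero linking number
with some fixed point of $f$.
\end{thm}

Le Calvez \cite{LC08} later answered Franks' question in general,
using the much deeper theory of transverse foliations \cite{LC05}. The
proof in \cite{BK} is elementary. It joins the successive points of
$\Orb$ into a polygon $\Gamma$, computes the fixed point index of each
bounded face of $\Gamma$ by adding up angles at its corners, and then
examines the corners of a face of extremal winding number. Such
polygons, again with an index argument, are also used in \cite{FRV}.

We replace this whole analysis by one observation. The field $f-\Id$,
turned through a right angle, crosses $\Gamma$ only in the direction
in which the winding number increases. A small step along it therefore
sends a face of maximal winding number into itself, and Brouwer's
fixed point theorem for the disc applies. The boundary of the face is
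never described, so multiple points and overlapping edges of $\Gamma$
need no discussion. The homotopies used in \cite{BK} to compute the
linking number are also dispensed with.

The polygon, Lemma~\ref{acute}, the reduction to the winding number of
$\Gamma$ and the choice of an extremal face come from \cite{BK}. That
the winding number of a loop is monotone along a transverse foliation
is a standard device of Le Calvez's theory \cite{LC05,LCT}; here
straight segments take the place of the leaves. Turning a field so
that it points inwards is a familiar way to see that a closed
trajectory of a flow surrounds a zero.

Besides Brouwer's theorem for the disc, we quote one textbook fact
\cite[Theorem~13.11]{Rud}: \emph{a nonempty connected open subset of
the plane whose complement in the Riemann sphere is connected is
homeomorphic to an open disc.}

\section{Winding number and linking number}

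Identify $\mathbb R^2$ with $\C$, and let $\Arg$ be the principal
argument. If a path $c$ avoids the point $p$, let $\Delta_p(c)$ be the
variation along $c$ of a continuous argument of $z-p$. For a segment,
\begin{equation}\label{angle}
  \Delta_p([a,b])=\Arg\frac{b-p}{a-p}\in(-\pi,\pi).
\end{equation}
The winding number of a loop $\gamma$ is the integer
$\omega(p,\gamma)=\Delta_p(\gamma)/2\pi$. As a function of
$p\notin\gamma$, it is locally constant and vanishes near infinity.

\begin{defn}
Let $f$ be an orientation-preserving homeomorphism of $\C$, $p$ a
fixed point, and $\Orb$ the orbit of a point $x$ of period $n\geq2$.
Given a path $c$ from $x$ to $f(x)$ avoiding $p$, let $\gamma_c$ be
the loop formed by $c,f(c),\dots,f^{n-1}(c)$. The \emph{linking
number} $\Lk(p,\Orb)$ is the residue of $\omega(p,\gamma_c)$ modulo
$n$.
\end{defn}

This residue depends neither on $c$ nor on $x\in\Orb$; for our maps,
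the proof of Lemma~\ref{link} shows it. The next lemma is the usual
rule that the winding number goes up when a curve is crossed from
right to left.

\begin{lem}\label{cross}
Let $\Gamma$ be a closed oriented polygon and let $z_t=z+tu$, where
$t$ runs over an open interval. Suppose that $\im\frac{u}{b-a}>0$ for
every edge $[a,b]$ that this path meets. Then $z_t\in\Gamma$ for only
finitely many $t$, and $\omega(z_t,\Gamma)$ jumps strictly upwards at
each of them.
\end{lem}

\begin{proof}
Each edge is met at most once. The number $2\pi\omega(z_t,\Gamma)$ is
the sum over the edges of the angles \eqref{angle}, with $p=z_t$. The
angle of $[a,b]$ is continuous in $t$ except when $z_t\in[a,b]$. At
that moment, with $\beta=\Arg\frac{u}{b-a}\in(0,\pi)$, it jumps from
$-\beta$ to $\pi-\beta$ if $z_t=a$, from $\beta-\pi$ to $\beta$ if
$z_t=b$, and from $-\pi$ to $\pi$ otherwise.
\end{proof}

\section{Two consequences of the Lipschitz condition}

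Let $f$ and $\Orb$ be as in Theorem~\ref{main}. Choose $x\in\Orb$, put
$x_j=f^j(x)$ and $v=f-\Id$, and let $\Gamma$ be the closed polygon
with edges $[x_j,x_{j+1}]$, $0\leq j<n$. Thus
$x_{j+1}-x_j=v(x_j)\neq0$. Both lemmas below come from the implication
\begin{equation}\label{half}
  |\zeta-1|\leq1\ \text{ and }\ \zeta\neq0
  \quad\Longrightarrow\quad \re\zeta>0 .
\end{equation}

\begin{lem}\label{acute}
If $z\in[x_j,x_{j+1}]$, then $\re\bigl(v(z)/v(x_j)\bigr)>0$. In
particular, no fixed point lies on $\Gamma$.
\end{lem}

\begin{proof}
We have $|v(z)-v(x_j)|\leq|z-x_j|\leq|v(x_j)|$. If $v(z)$ were $0$,
equality would force $z=x_{j+1}$, which is not fixed. So \eqref{half}
applies to $\zeta=v(z)/v(x_j)$.
\end{proof}

\begin{lem}\label{link}
For every fixed point $p$,
\[
  \Lk(p,\Orb)\equiv\omega(p,\Gamma)\pmod n
  \qquad\text{and}\qquad |\omega(p,\Gamma)|<n/4 .
\]
\end{lem}

\begin{proof}
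For $z\neq p$ we have $f(z)\neq p$ and
$|f(z)-z|=|v(z)-v(p)|\leq|z-p|$. By \eqref{half}, the function
\[
  \alpha(z)=\Arg\frac{f(z)-p}{z-p}
\]
is continuous on $\C\setminus\{p\}$, and $|\alpha|<\pi/2$. By
\eqref{angle}, $2\pi\omega(p,\Gamma)=\sum_{j=0}^{n-1}\alpha(x_j)$,
which gives the inequality.

Let $c$ join $x_0$ to $x_1$, avoiding $p$. Then
$\Delta_p(c)=\alpha(x_0)+2\pi m$ for some integer $m$. Along any path,
adding $\alpha(z)$ to a continuous argument of $z-p$ gives one of
$f(z)-p$, so
\[
  \Delta_p(f^{j+1}(c))=\Delta_p(f^j(c))+\alpha(x_{j+1})-\alpha(x_j).
\]
Hence $\Delta_p(f^j(c))=\alpha(x_j)+2\pi m$ for all $j$. Summing, we
get $\omega(p,\gamma_c)=\omega(p,\Gamma)+nm$.
\end{proof}

\section{Proof of the theorem}

Write $w=\omega(\cdot,\Gamma)$. By Lemma~\ref{link}, it suffices to
find a zero of $v$ at which $w\neq0$.

By compactness, there is $\delta>0$ such that, for each $j$, the
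inequality of Lemma~\ref{acute} holds for all $z$ within distance
$2\delta$ of $[x_j,x_{j+1}]$. Put
\[
  u=\frac{i\delta v}{1+|v|},\qquad g_t(z)=z+tu(z)\quad(-2<t<2).
\]
If $g_t(z)\in[x_j,x_{j+1}]$, then $z$ is within $2\delta$ of this
edge, so $\im\bigl(u(z)/v(x_j)\bigr)>0$. Lemma~\ref{cross} now gives,
for every $z\in\C$:
\begin{equation}\label{up}
  \begin{gathered}
  \text{the path $t\mapsto g_t(z)$ meets $\Gamma$ finitely many
  times,}\\
  \text{and $w(g_t(z))$ jumps strictly upwards each time.}
  \end{gathered}
\end{equation}
Taking $z\in\Gamma$ shows that $w$ is not identically zero. Changing
the signs of both $w$ and $u$ preserves \eqref{up}, so we may assume
that $w$ takes a positive value. Being integer-valued, and bounded by
\eqref{angle}, $w$ has a maximum $M>0$. Let $U$ be a component of
$\C\setminus\Gamma$ on which $w=M$. It is bounded because $M\neq0$.
Its complement in the sphere is connected, being the union of the
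connected set $\Gamma$ and the closures of the other components, each
of which meets $\Gamma$. So $U$ is homeomorphic to an open disc.

Let $0\leq t<2$. A path $g_t(z)$ starting in $U$ cannot reach
$\Gamma$, since $w$ cannot jump above $M$. Thus $g_t(U)\subset U$, and
by continuity $g_t(\overline U)\subset\overline U\subset U\cup\Gamma$.
For $z\in\overline U$, the function $w(g_t(z))$ therefore equals $M$
wherever it is defined on $(0,2)$. It has no jump at $t=1$, so
$g_1(z)\notin\Gamma$ by \eqref{up}. Hence
\[
  g_1(\overline U)\subset U .
\]
The compact set $g_1(\overline U)$ lies in a closed topological disc
$D\subset U$, and then $g_1(D)\subset D$. By Brouwer's theorem, $g_1$
fixes a point $p\in D$. This means that $v(p)=0$, and we have
$w(p)=M\neq0$. \qed

\begin{thebibliography}{9}

\bibitem{BK}
C.~Bonatti and B.~Kolev, \emph{Existence de points fixes enlac\'es \`a
une orbite p\'eriodique d'un hom\'eomorphisme du plan}, Ergodic Theory
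Dynam. Systems \textbf{12} (1992), 677--682; arXiv:0712.1802.

\bibitem{Bro}
M.~Brown, \emph{Fixed points for orientation preserving homeomorphisms
of the plane which interchange two points}, Pacific J. Math.
\textbf{143} (1990), 37--41.

\bibitem{FRV}
S.~Firmo, J.~Rib\'on and J.~Velasco, \emph{Fixed points for nilpotent
actions on the plane and the Cartwright--Littlewood theorem},
arXiv:1306.0232.

\bibitem{Gam}
J.-M.~Gambaudo, \emph{Periodic orbits and fixed points of a $C^1$
orientation-preserving embedding of $D^2$}, Math. Proc. Cambridge
Philos. Soc. \textbf{108} (1990), 307--310.

\bibitem{Kol}
B.~Kolev, \emph{Point fixe li\'e \`a une orbite p\'eriodique d'un
diff\'eomorphisme de $\mathbb R^2$}, C. R. Acad. Sci. Paris S\'er. I
Math. \textbf{310} (1990), 831--833; arXiv:0712.0329.

\bibitem{LC05}
P.~Le Calvez, \emph{Une version feuillet\'ee \'equivariante du
th\'eor\`eme de translation de Brouwer}, Publ. Math. Inst. Hautes
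\'Etudes Sci. \textbf{102} (2005), 1--98.

\bibitem{LC08}
P.~Le Calvez, \emph{Pourquoi les points p\'eriodiques des
hom\'eomorphismes du plan tournent-ils autour de certains points
fixes?}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008),
141--176.

\bibitem{LCT}
P.~Le Calvez and F.~A.~Tal, \emph{Forcing theory for transverse
trajectories of surface homeomorphisms}, Invent. Math. \textbf{212}
(2018), 619--729; arXiv:1503.09127.

\bibitem{Rud}
W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill,
1987.

\end{thebibliography}

\end{document}
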